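\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Non-divergence form equations with a general singular drift]{Weighted mixed-norm $L_p$-estimates for equations in non-divergence form with a general singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K67, 35J75, 35B45, 35D35}
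\keywords{Singular drift, oblique derivative problem, partially BMO coefficients, weighted mixed-norm estimates}

\begin{abstract}
We prove weighted mixed-norm estimates and solvability for parabolic and elliptic equations in the half space associated with $a_{ij}D_{ij}+x_d^{-1}b_jD_j$. The earlier theory requires the direction of $b$ and the ratio $b_d/a_{dd}$ to be constant. Here both may vary. The coefficients may be merely measurable in $(t,x_d)$, except for those in the normal direction, which may be measurable in either one of these variables. Suppose that $b_d/a_{dd}\ge\alpha>-1$. For the weight $x_d^{\theta p-1}$ with $1<\theta<1+\alpha$, no structural condition on the drift is needed. For $0<\theta\le 1$ and $\theta<1+\alpha$, it suffices that its direction be H\"older continuous at the boundary with an exponent larger than $1-\theta$. Examples show that these thresholds are exact. General Muckenhoupt weights are also treated.
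\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\ge1$, $T\in(-\infty,\infty]$, $\bR^d_+=\{(x',x_d):x_d>0\}$, and $\Omega_T=(-\infty,T)\times\bR^d_+$. This paper is concerned with the equation
\begin{equation}\label{eqn}
\cP u:=a_0u_t-a_{ij}D_{ij}u-\frac{b_j}{x_d}D_ju+\lambda c_0u=f\quad\text{in }\Omega_T
\end{equation}
and with its elliptic counterpart. The coefficients are real and measurable. For some $\nu\in(0,1)$ and $\alpha>-1$ with $|\alpha|\le\nu^{-1}$, they satisfy
\begin{equation}\label{ell}
\nu|\xi|^2\le a_{ij}\xi_i\xi_j,\quad |a_{ij}|,|b_j|\le\nu^{-1},\quad \nu\le a_0,c_0\le\nu^{-1},\quad b_d\ge\alpha a_{dd}.
\end{equation}
We write $b=(b',b_d)$. The drift scales like the second-order term, so it is not a perturbation. The basic example is
\[
\cP_0=\partial_t-\Delta-\frac{\alpha}{x_d}D_d+\lambda,
\]
which comes from the extension problem for fractional operators \cite{CS}.

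We first describe what is known. Dong and Phan \cite{DP1} proved weighted mixed-norm estimates and solvability for \eqref{eqn} when $b_j=\alpha a_{dj}$ with $\alpha\in(-1,1)$, under the structural condition
\begin{equation}\label{struct}
a_{dj}=0,\quad\text{or more generally}\quad a_{dj}/a_{dd}\ \text{is constant},\qquad j<d.
\end{equation}
Their coefficients are measurable in $x_d$ and have small mean oscillation in $(t,x')$. Their spatial weights are products $\omega_1(x')\omega_2(x_d)$ of Muckenhoupt weights, with a Hardy condition on $\omega_2$. In \cite{DP2} they extended the result to all $\alpha>-1$ under the same hypotheses. Metafune, Negro, and Spina \cite{MNS1,MNS2} treated constant coefficients, including a constant oblique drift, for the weights $x_d^{\theta p-1}$ with $0<\theta<1+\alpha$. In all these works the direction of $b$ and the ratio $b_d/a_{dd}$ are constant.

Dong and Ryu \cite{DR} allow a rough tangential drift for operators with principal part $a_0\partial_t-x_d^2a_{ij}D_{ij}$. For elliptic equations with $\lambda=0$ their class contains the operator in \eqref{eqn}, with a constant ratio $b_d/a_{dd}$, but they work in spaces where $u/x_d^2$ is as integrable as $D^2u$. Without the singular drift, coefficients measurable in $(t,x_d)$ were studied in \cite{KK,D,DK}. For the classical elliptic oblique derivative problem, a $C^\sigma$ vector field with $\sigma>1-1/p$ is known to give $W^2_p$-estimates; see \cite{L2,DL}.

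Our aim is to determine to what extent \eqref{struct} is needed. At the same time we let $b_d/a_{dd}$ vary, and we allow coefficients that are merely measurable in time.

To state the results, we fix
\[
\sigma\in[0,1]\ \text{ with }\ \alpha+\sigma>0,\qquad h=x_d^{1-\sigma},\qquad d\mu=x_d^{\alpha+\sigma-1}\,dx\,dt .
\]
The number $\sigma$ measures the regularity of the direction of the drift. If $\sigma>0$, we assume that there is $\beta=\beta(t,x')\in\bR^{d-1}$ such that
\begin{equation}\label{drift}
\begin{gathered}
|b'-b_d\beta|\le Kx_d^\sigma,\qquad |\beta|\le K,\\
|\beta(t,x')-\beta(\tau,y')|\le K\big(|t-\tau|^{1/2}+|x'-y'|\big)^\sigma .
\end{gathered}
\end{equation}
\emph{If $\sigma=0$, we assume nothing} and set $\beta=0$. The quantity to be estimated is
\[
\begin{split}
U_\lambda[u]={}&h\Big(|u_t|+|D^2u|+\frac{|D_du+\beta\cdot D_{x'}u|}{x_d}\Big)\\
&+\big(\sqrt\lambda\,h+\lambda^{\sigma/2}\big)\big(|Du|+\sqrt\lambda\,|u|\big).
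\end{split}
\]
The boundary condition, when there is one, is encoded in the integrability of the third term.

For $z=(t,x)\in\overline{\Omega_T}$ and $\rho>0$, put
\[
Q_\rho^+(z)=(t-\rho^2,t)\times\{y\in\bR^d_+:\max_i|y_i-x_i|<\rho\}.
\]
We call the coefficients, or the operator, \emph{simple} if \eqref{ell} holds, the coefficients are independent of $x'$, and the triple $(a_0,a_{dd},b_d)$ depends either only on $t$ or only on $x_d$. The remaining coefficients of a simple operator are arbitrary measurable functions of $(t,x_d)$. Let $\ba=(a_0,c_0,(a_{ij}),b_d)$ if $\sigma>0$, and $\ba=(a_0,c_0,(a_{ij}),b)$ if $\sigma=0$.

\begin{assumption}[$\delta,\rho_0$]\label{bmo}
For each $z\in\overline{\Omega_T}$ and $\rho\le\rho_0$ there are simple coefficients $\bar\ba$ such that
$\fint_{Q_\rho^+(z)}|\ba-\bar\ba|\,dx\,dt\le\delta$.
\end{assumption}

We use the same letter $\mu$ for the measure $x_d^{\alpha+\sigma-1}dx$ on $\bR^d_+$, and $A_p(\bR^d_+,\mu)$ is the corresponding Muckenhoupt class. For $\omega=\omega_0(t)\omega_1(x)$, the space $L_{q,p}(\omega\,d\mu)$ has the norm
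\[
\|g\|_{L_{q,p}(\omega\,d\mu)}=\Big(\int_{-\infty}^T\Big(\int_{\bR^d_+}|g|^p\omega_1\,\mu(dx)\Big)^{q/p}\omega_0\,dt\Big)^{1/q}.
\]
Solutions belong to $W^{1,2}_{1,\mathrm{loc}}(\Omega_T)$ and satisfy the equation almost everywhere.

\begin{theorem}\label{main}
Let $p,q,K\in(1,\infty)$, $\rho_0>0$, $\sigma\in[0,1]$, and $\alpha>-\sigma$. There are $\delta,N>0$ depending only on $d,\nu,p,q,\alpha,\sigma,K$, and $\lambda_0\ge1$ depending also on $\rho_0$, with the following property. Assume \eqref{ell} and Assumption \ref{bmo} $(\delta,\rho_0)$, and assume \eqref{drift} if $\sigma>0$. Let $\omega=\omega_0(t)\omega_1(x)$ with
\[
[\omega_0]_{A_q(\bR)}\le K,\qquad[\omega_1]_{A_p(\bR^d_+,\mu)}\le K .
\]
Then for $\lambda\ge\lambda_0$ and $hf\in L_{q,p}(\omega\,d\mu)$, equation \eqref{eqn} has a unique solution with $U_\lambda[u]\in L_{q,p}(\omega\,d\mu)$, and
\begin{equation}\label{est}
\|U_\lambda[u]\|_{L_{q,p}(\omega\,d\mu)}\le N\|hf\|_{L_{q,p}(\omega\,d\mu)} .
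\end{equation}
\end{theorem}

\begin{theorem}\label{elliptic}
Suppose that the hypotheses of Theorem \ref{main} hold with $T=\infty$, $q=p$, $\omega_0=a_0=1$, and that the coefficients and $\beta$ do not depend on $t$. Then for $\lambda\ge\lambda_0$ and $hf\in L_p(\bR^d_+,\omega_1d\mu)$, the equation
\[
-a_{ij}D_{ij}u-\frac{b_j}{x_d}D_ju+\lambda c_0u=f\quad\text{in }\bR^d_+
\]
has a unique solution with $U_\lambda[u]\in L_p(\bR^d_+,\omega_1d\mu)$, and \eqref{est} holds in this space.
\end{theorem}

The power $\omega_1=x_d^{(\theta+\sigma-1)p-\alpha-\sigma}$ belongs to $A_p(\bR^d_+,\mu)$ exactly when $1-\sigma<\theta<1+\alpha$. Hence Theorem \ref{main} has the following consequence.

\begin{corollary}\label{power}
Let $0<\theta<1+\alpha$, $\omega_0\in A_q(\bR)$, and $X=L_q(\omega_0dt;L_p(x_d^{\theta p-1}dx))$. Assume \eqref{ell} and one of the following:
\begin{itemize}
\item[(i)] $\theta>1$ and $\sigma=0$;
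\item[(ii)] $\theta\le1$, and \eqref{drift} holds for some $\sigma>1-\theta$.
\end{itemize}
If Assumption \ref{bmo} holds with a small $\delta$, and $\lambda$ is large, then for every $f\in X$ equation \eqref{eqn} has a unique solution with $h^{-1}U_\lambda[u]\in X$, and
\[
\|u_t\|_X+\|D^2u\|_X+\sqrt\lambda\|Du\|_X+\lambda\|u\|_X\le N\|f\|_X .
\]
\end{corollary}

Our last theorem shows that both ends of the range $1-\sigma<\theta<1+\alpha$ are exact, and that $b_d$ cannot be measurable in both $t$ and $x_d$. Put
\[
\begin{gathered}
\|g\|_{p,\theta}=\Big(\int_{\Omega_T}|g|^px_d^{\theta p-1}\,dx\,dt\Big)^{1/p},\\
[u]_{p,\theta}=\big\||u_t|+|D^2u|+|D_du|/x_d+\sqrt\lambda|Du|+\lambda|u|\big\|_{p,\theta},
\end{gathered}
\]
and denote by $X_{p,\theta}$ and $Y_{p,\theta}$ the corresponding Banach spaces.

\begin{theorem}\label{sharp}
Let $T=0$, $p\in(1,\infty)$, $\alpha>-1$, and $\theta,\lambda>0$. In each case below there are operators $\cP_n$ with $a_0=c_0=a_{dd}=1$, satisfying \eqref{ell} with a fixed $\nu$, and nonzero $u_n\in Y_{p,\theta}$ such that $[u_n]_{p,\theta}/\|\cP_nu_n\|_{p,\theta}\to\infty$.
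\begin{itemize}
\item[(i)] $d\ge2$, $\alpha\ne0$, $\sigma\in[0,1)$, and $\theta\le1-\sigma$. Here $b_j=\alpha a_{dj}$, and the matrices $(a_{ij})$ are smooth, symmetric, bounded in $C^\sigma$, depend only on $x_d$, and satisfy $|a_{dj}|\le x_d^\sigma$ for $j<d$. Already $\|D_d^2u_n\|_{p,\theta}/\|\cP_nu_n\|_{p,\theta}\to\infty$.
\item[(ii)] $\theta\ge1+\alpha$. Here $\cP_n=\cP_0$.
\item[(iii)] $\theta+2/p<2$. Here $a_{ij}=\delta_{ij}$, $b'=0$, and $b_d=b_d(t,x_d)$ is smooth.
\end{itemize}
\end{theorem}

\begin{remark}
(i) The choice $\sigma=1$, $\beta=0$, $b_j=\alpha a_{dj}$ with $a_{dj}=0$ for $j<d$ recovers the main theorems of \cite{DP1} and the non-divergence form theorem of \cite{DP2}. The weight $\omega_1$ need no longer be a product, and no Hardy condition is imposed. Since the coefficients are bounded and $x_d^\alpha$ is an $A_\infty$ weight, small weighted oscillation implies Assumption \ref{bmo}. The solution classes also agree. The solutions in those papers have $D_du/x_d\in L_{q,p}(\omega\,d\mu)$, and conversely local $\mu$-integrability of $D_du/x_d$ and $D_d^2u$ up to the boundary forces $x_d^\alpha D_du\to0$.

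(ii) Let $b_j=\alpha a_{dj}$ with $\alpha\ne0$, $d\ge2$, and $0<\theta<1+\alpha$. By Corollary \ref{power} and Theorem \ref{sharp}, condition \eqref{struct} can be dropped altogether if and only if $\theta>1$. For the space $L_p(x_d^\alpha\,dx\,dt)$ this means $p<1+\alpha$. The sharpness refers to classes of operators; we do not claim that \eqref{drift} is necessary for an individual operator.

(iii) Krylov \cite{Kr3} showed that $a_{dd}$ cannot be measurable in both $t$ and $x_d$, even when $b=0$. Theorem \ref{sharp} (iii) is the analogue for $b_d$.
\end{remark}

The proofs in \cite{DP1,DP2} use a divergence structure with the weight $x_d^\alpha$, which is lost here. We start instead from a one-dimensional estimate, proved with two barriers and a Schur test. To pass to higher dimensions we use the Fourier transform in $x'$, domination by a positive operator, and an operator-valued multiplier theorem. This follows the scheme used for constant coefficients in \cite{MNS1,MNS2}, where square function bounds are likewise derived from weighted ones. The key point here is that the symbol of the tangential drift is purely imaginary. It therefore drops out of Kato's inequality, however rough it is. Weights and variable coefficients are handled by a good-$\lambda$ argument of the type introduced in \cite{CP,Sh,AM}.

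Section \ref{prelim} collects weighted inequalities. Section \ref{simple} treats simple coefficients. Theorems \ref{main} and \ref{elliptic} are proved in Section \ref{variable}, and Theorem \ref{sharp} in Section \ref{examples}.

\section{Preliminaries on weighted inequalities}\label{prelim}

Constants denoted by $N$ never depend on $\lambda$ or $T$. We fix a smooth non-increasing function $\eta$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. We write $U[u]$ for $U_\lambda[u]$. Until Section \ref{flatten}, whenever $U[u]$ appears we assume that
\begin{equation}\label{normal}
\beta=0,\qquad\text{and}\qquad b'\equiv0\ \text{ if }\sigma>0 .
\end{equation}
In this case $h|\cP u|\le NU[u]$.

\subsection{Hardy's inequality and two known estimates}
Hardy's inequality states that $\|g\|_{p,\theta}\le\theta^{-1}\|x_dD_dg\|_{p,\theta}$ if $\theta>0$ and $g$ vanishes for large $x_d$. Applying it to $\eta(\sqrt\lambda x_d)g$, with $\theta+\sigma-1$ in place of $\theta$, gives
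\begin{equation}\label{hardy}
\lambda^{\sigma/2}\|x_d^{\sigma-1}g\|_{p,\theta}\le N\|D_dg\|_{p,\theta}+N\sqrt\lambda\|g\|_{p,\theta},\qquad\theta>1-\sigma .
\end{equation}
Taking $\sigma=0$ and $\lambda\to0$, we get $\|g/x_d\|_{p,\theta}\le N\|D_dg\|_{p,\theta}$ for $g\in X_{p,\theta}$ and $\theta>1$. These inequalities also hold for $\ell_2$-valued $g$. For $r\in(1,\infty)$ put
\[
\theta_r=1-\sigma+(\alpha+\sigma)/r\in(1-\sigma,1+\alpha).
\]
By \eqref{hardy},
\begin{equation}\label{equiv}
\|hf\|_{L_r(\mu)}=\|f\|_{r,\theta_r},\qquad\|U[u]\|_{L_r(\mu)}\approx[u]_{r,\theta_r}.
\end{equation}

When $d=1$ we write $y$ for the space variable. Let $\cD$ be the set of smooth functions on $\overline{\Omega_T}$ with bounded support that are independent of $y$ near $y=0$. Then $\cD$ is dense in $Y_{p,\theta}$ for $\theta>0$. Indeed, after a cut-off at infinity and a mollification in $t$, we may assume that $w,w_t\in Y_{p,\theta}$. By Hardy's inequality, $\int_y^\infty\eta(y_1/\ve)w_y(t,y_1)\,dy_1\to0$ in $Y_{p,\theta}$ as $\ve\to0$. We add this integral to $w$ and mollify in $y$.

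\begin{lemma}\label{known}
Let $p\in(1,\infty)$.

\textup{(a)} If $0<\theta<1+\alpha$ and $\lambda>0$, then $\cP_0:Y_{p,\theta}\to X_{p,\theta}$ is an isomorphism. Its inverse is given by an integral kernel that does not depend on $p$ and $\theta$.

\textup{(b)} Let $d=1$, $\lambda\ge0$, and let $I\Subset I'$ be bounded intervals. Let $a\in[\nu,\nu^{-1}]$ depend only on $t$ or only on $y$, and let $|e(t,y)|\le\nu^{-1}$. If $u\in W^{1,2}_p((-\infty,T)\times I')$ and $u_t-au_{yy}-eu_y+\lambda u=f$, then
\[
\big\||u_t|+|u_{yy}|+|u_y|+\lambda|u|\big\|_{L_p((-\infty,T)\times I)}\le N\big\||f|+|u|\big\|_{L_p((-\infty,T)\times I')},
\]
where $N=N(p,\nu,I,I')$.
\end{lemma}

Part (a) is proved in \cite{DP2,MNS1,MNS2}; the explicit Bessel heat kernel is given in \cite{MNS1}. Part (b) is the usual localized form of the whole-space estimates in \cite{Kr1,KK,D,DK}.

\subsection{Maximal functions and a good-$\lambda$ lemma}
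Put
\[
(g)_{Q,s}=\Big(\fint_Q|g|^s\,d\mu\Big)^{1/s},\qquad M_sg(z)=\sup_{Q\ni z}(g)_{Q,s},
\]
where the supremum is over the cylinders $Q_\rho^+$ in $\Omega_T$. The measure $\mu$ is doubling.

We call a Banach function space $X$ on $(\Omega_T,\mu)$ \emph{admissible} if bounded functions with compact support in $\Omega_T$ are dense in $X$ and, for some $s\in(1,2)$, the operator $M_{s^2}$ is bounded on $X$ and on its associate space $X'$. The space $L_{q,p}(\omega\,d\mu)$ of Theorem \ref{main} is admissible, with $s$ and the bounds depending only on $d,p,q,\alpha,\sigma,K$. This follows from the self-improvement of Muckenhoupt weights and the weighted mixed-norm maximal function theorem \cite{DK}.

After a translation, $T\in\{0,\infty\}$. A \emph{dyadic cube} of side $\rho=2^k$ is a set $Q=(\rho^2(i-1),\rho^2i)\times\prod_l(\rho j_l,\rho(j_l+1))\subset\Omega_T$ with integers $i,j_l$. If $z_Q$ is the center of its top, then $Q\subset Q_\rho^+(z_Q)$. We put $Q^*=Q^+_{2\rho}(z_Q)$.

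\begin{lemma}\label{good}
For $s>1$ there is $r=r(d,\alpha,\sigma,s)>s$ such that the following holds. Let $U,F\ge0$. Suppose that on each dyadic cube $Q$ we have $U\le V+W$, where $V,W\ge0$ and
\[
(V)_{Q,s}\le N_0\inf_QF,\qquad (W)_{Q,r}\le N_0\inf_QM_sU .
\]
If $g\ge0$ is bounded, has compact support, and $\int M_sU\,M_sg\,d\mu<\infty$, then
\[
\int Ug\,d\mu\le N(d,\alpha,\sigma,s,N_0)\int F\,M_sg\,d\mu .
\]
\end{lemma}

\begin{proof}
Assume $g\not\equiv0$ and let $dm=M_sg\,d\mu$. By the Coifman--Rochberg theorem \cite{CR}, $M_sg$ is an $A_1(\mu)$ weight with a constant independent of $g$. Hence $m$ is doubling, and $m(E)\le N(\mu(E)/\mu(Q))^\kappa m(Q)$ for $E\subset Q$, where $\kappa=\kappa(d,\alpha,\sigma,s)>0$. Also $m(Q)\to\infty$ along every increasing sequence of dyadic cubes. We take $r=\max\{2s,2/\kappa\}$.

Let $\mathsf D$ be the dyadic version of $M_sU$. Every cylinder is covered by boundedly many dyadic cubes of comparable size. So $\{M_sU>N\tau\}$ is covered by fixed dilates of the maximal dyadic cubes of $\{\mathsf D>\tau\}$. Since $m$ is doubling,
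\begin{equation}\label{dy}
\int M_sU\,dm\le N\int\mathsf D\,dm .
\end{equation}

The open set $E_\tau=\{M_sU>\tau\}$ has finite $m$-measure. Up to a null set, it is the union of the maximal dyadic cubes $Q$ that it contains. Any dyadic cube $Q'$ not contained in $E_\tau$ satisfies $(U)_{Q',s}\le N\tau$. Thus, for large $L$, we have $\{\mathsf D>L\tau\}\subset E_\tau$, and on each $Q$ this set is determined by $U1_Q$.

Let $\ve=L^{1-r/s}$, and suppose that $F\le\ve\tau$ at some point of $Q$. We use the hypothesis on the parent of $Q$, which contains a point where $M_sU\le\tau$. The weak type bounds for the dyadic maximal function give
\[
\mu(Q\cap\{\mathsf D>L\tau\})\le N\big((\ve/L)^s+L^{-r}\big)\mu(Q)=2NL^{-r}\mu(Q).
\]
Consequently $m\{\mathsf D>L\tau\}\le NL^{-2}m(E_\tau)+m\{F>\ve\tau\}$. Integrating in $\tau$,
\[
\int\mathsf D\,dm\le NL^{-1}\int M_sU\,dm+L\ve^{-1}\int F\,dm .
\]
By \eqref{dy}, the first term on the right is absorbed when $L$ is large. Since $U\le\mathsf D$ and $g\le M_sg$ a.e., the lemma follows.
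\end{proof}

\subsection{A Sobolev--Poincar\'e inequality}
Let $B=Q_\rho^+(z_0)$ with $1\le\rho\le2$. Let $(y_1,y_2)$ be the range of $x_d$ in $B$, and put $B_0=B\cap\{x_d>(y_1+y_2)/2\}$. Given $v$, let $\ell_v=\ell_v(x)$ be the affine function such that $v-\ell_v$ and $D(v-\ell_v)$ have zero Lebesgue mean on $B_0$. We write
\[
E[v]=h(|v|+|Dv|)+|v|,\qquad n=d+2+(\alpha+\sigma-1)_+ .
\]
Since $y_2\ge1$, we have $\sup_BE[\ell_v]\le N(E[v])_{B,1}$.

\begin{lemma}\label{poincare}
If $1<s\le r<\infty$ and $1/s-1/r<1/n$, then
\[
(E[v-\ell_v])_{B,r}\le N\big(h(|v_t|+|D^2v|)\big)_{B,s}.
\]
\end{lemma}

\begin{proof}
Let $G=|v_t|+|D^2v|$ and $z=(t,x)\in B$. Let $B_k$ be the image of $B_0$ under the parabolic dilation with center $z$ and ratio $2^{-k}$. Define $\ell_k$ as above with $B_k$ in place of $B_0$. The smallest box $\hat B_k$ containing $B_k\cup B_{k+1}$ lies in $B$ and has parabolic size comparable to $2^{-k}$. On $\hat B_k$ the last coordinate is comparable to $x_d+2^{-k}y_2$. The parabolic Poincar\'e inequality \cite[Section 4.2]{Kr1} gives
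\[
4^k|\ell_{k+1}(x)-\ell_k(x)|+2^k|D\ell_{k+1}-D\ell_k|\le N(G)_{\hat B_k,1}.
\]
On $\hat B_k$ we have $Nh\ge\max\{h(z),2^{-k}\}$. Summing in $k$, we obtain for a.e.\ $z$
\[
E[v-\ell_v](z)\le N\sum_{k\ge0}2^{-k}A_k(z),\qquad A_k(z)=(hG)_{\hat B_k,1}.
\]
Now $A_k\le NM_1(hG1_B)$. Since $\mu(B)\le N2^{kn}\mu(\hat B_k)$, also $A_k\le N2^{kn/s}(hG)_{B,s}$. Therefore $(A_k)_{B,r}\le N2^{kn(1/s-1/r)}(hG)_{B,s}$, and the series converges.
\end{proof}

\section{Equations with simple coefficients}\label{simple}

This section is devoted to the following result.

\begin{theorem}\label{model}
Let $\cP$ be simple, $\alpha>-1$, $p\in(1,\infty)$, and $0<\theta<1+\alpha$. Assume that $b'\equiv0$ or $\theta>1$. Then for every $\lambda>0$ and $f\in X_{p,\theta}$, equation \eqref{eqn} has a unique solution $u\in Y_{p,\theta}$, and
\begin{equation}\label{modelest}
[u]_{p,\theta}\le N(d,\nu,p,\theta,\alpha)\|f\|_{p,\theta}.
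\end{equation}
If $f$ belongs to two such spaces, the two solutions coincide.
\end{theorem}

It suffices to prove the a priori estimate \eqref{modelest}. Indeed, the segment joining $\cP_0$ to $\cP$ consists of simple operators. So Lemma \ref{known} (a) and the method of continuity give solvability in each space, and also in the intersection of any two.

\subsection{One-dimensional equations}
Let $d=1$ and $c_0=a_0$. After division by $a_{dd}$, the operator is
\[
P_\lambda=a_0(\partial_t+\lambda)-\partial_y^2-\frac by\,\partial_y,\qquad \nu^2\le a_0\le\nu^{-2},\quad\alpha\le b\le\nu^{-2},
\]
where $(a_0,b)$ depends only on $t$ or only on $y$.

\begin{proposition}\label{oneD}
Theorem \ref{model} holds for $P_\lambda$. Moreover, $P_\lambda^{-1}f\ge0$ if $f\ge0$.
\end{proposition}

\begin{proof}
Let $w\in\cD$ and $f=P_\lambda w$. In Steps 1 and 2 we may assume, by mollification, that $a_0$ and $b$ are smooth.

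\emph{Step 1.} We claim that
\begin{equation}\label{wy}
\|w_y/y\|_{p,\theta}\le N\|f\|_{p,\theta}.
\end{equation}
Put $a=1/a_0$ and
\[
\cA v=-\big(a(v_y+bv/y)\big)_y,\qquad\cA^*\varphi=-(a\varphi_y)_y+ab\varphi_y/y .
\]
The function $v=w_y$ vanishes near $y=0$ and satisfies
\begin{equation}\label{veq}
v_t+\lambda v+\cA v=(af)_y .
\end{equation}
There are functions $\psi(y)\approx y^{1-\theta}$ and $\chi(y)\approx y^\theta$ such that
\begin{equation}\label{barriers}
N\cA\psi\ge y^{-1-\theta},\qquad N\cA^*\chi\ge y^{\theta-2}.
\end{equation}
If the coefficients depend on $t$, take $\psi=y^{1-\theta}$ and $\chi=y^\theta$. Then $y^{1+\theta}\cA\psi=y^{2-\theta}\cA^*\chi=a\theta(1+b-\theta)$. If they depend on $y$, let $m(y)=\exp\int_1^yb(\tau)\,d\tau/\tau$ and define
\[
\psi=\frac1m\int_0^ya_0m\,\tau^{-\theta}\,d\tau,\qquad a\chi'=m\int_y^\infty\frac{\tau^{\theta-2}}{m}\,d\tau,\qquad\chi(0)=0 .
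\]
Then $\cA\psi=\theta y^{-1-\theta}$ and $\cA^*\chi=y^{\theta-2}$. The sizes of $\psi$ and $\chi$ follow from $0<\theta<1+\alpha$ and from $(\tau/y)^{\nu^{-2}}\le m(\tau)/m(y)\le(\tau/y)^\alpha$ for $\tau<y$.

Choose $\zeta\in C_0^\infty(0,\infty)$ that equals $1$ near the support of $v$, with $0\le\zeta\le1$ and $|\zeta'|\le N/y$. Choose a bounded rectangle $\mathcal R=(S,T')\times(1/R,R)\subset\Omega_T$ such that $v$ vanishes for $t\le S$ and for $t>T'$, and $R$ is very large compared with the support of $\zeta$. Let $\cG g$ be the solution of
\[
-\varphi_t+\lambda\varphi+\cA^*\varphi=g\ \text{ in }\mathcal R,\qquad\varphi=0\ \text{ for }t=T'\text{ and for }y=1/R,\,R .
\]
By the maximum principle, $\cG$ is positive and $\cG(y^{\theta-2})\le Ny^\theta$. If $g\ge0$, we multiply the equation by $\psi$ and integrate by parts. The boundary terms have a favorable sign because $\cG g\ge0$, so \eqref{barriers} gives
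\[
\int_{\mathcal R}y^{-1-\theta}\,\cG g\le N\int_{\mathcal R}y^{1-\theta}g .
\]
Let $r=p/(p-1)$, $G\in C_0^\infty(\mathcal R)$, and $\varphi=\cG G$, extended by zero. H\"older's inequality for the positive operator $\cG$ reads
\[
|\varphi|^r\le\big(\cG (y^{\theta-2})\big)^{r-1}\,\cG\big(|G|^ry^{(2-\theta)(r-1)}\big).
\]
Hence $\|\varphi\|_{r,-\theta}\le N\|G\|_{r,2-\theta}$.

If the coefficients depend on $t$, then $\cA^*$ is in non-divergence form. If they depend on $y$, then $\cA^*=-a_0\partial_{\tilde y}^2+(b/y)\partial_{\tilde y}$ in the variable $\tilde y=\int_0^ya_0\approx y$. In both cases we reverse time and apply Lemma \ref{known} (b), after scaling, on each dyadic interval that meets the support of $\zeta$. Summation gives
\[
\|(\zeta\varphi)_y\|_{r,1-\theta}\le N\|G\|_{r,2-\theta}.
\]
By \eqref{veq}, $(af)_y$ vanishes outside the support of $v$. Therefore
\[
\Big|\int vG\Big|=\Big|\int_{\mathcal R}(af)_y\,\zeta\varphi\Big|=\Big|\int_{\mathcal R}af\,(\zeta\varphi)_y\Big|\le N\|f\|_{p,\theta}\|G\|_{r,2-\theta}.
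\]
This proves \eqref{wy} by duality.

\emph{Step 2.} We have $a_0(w_t+\lambda w)-w_{yy}=g$, where $g=f+bw_y/y$. Let $I=(1,2)$ and $I'=(1/2,4)$, and fix a nonzero $\zeta\in C_0^\infty(I')$ with $\zeta\ge0$. Put
\[
\bar w(t)=\int a_0\zeta w\,dy\Big/\int a_0\zeta\,dy .
\]
The weight in this average does not depend on $t$. Hence, for $y\in I'$,
\[
|\bar w_t+\lambda\bar w|+|w-\bar w|\le N\int_{I'}(|g|+|w_y|)\,dy .
\]
By Young's inequality, $\|\bar w_t\|_{L_p}+\lambda\|\bar w\|_{L_p}\le 3\|\bar w_t+\lambda\bar w\|_{L_p}$. Applying Lemma \ref{known} (b) to $w-\bar w$, we get
\[
\big\||w_t|+|w_{yy}|+\lambda|w|\big\|_{L_p((-\infty,T)\times I)}\le N\big\||g|+|w_y|/y\big\|_{L_p((-\infty,T)\times I')}.
\]
We rescale this to all dyadic intervals, sum, and use \eqref{wy}. This bounds every term of $[w]_{p,\theta}$ except $\sqrt\lambda\,w_y$. For $y\le\lambda^{-1/2}$ that term is at most $|w_y|/y$. For $y>\lambda^{-1/2}$ we interpolate between $\lambda w$ and $w_{yy}$ on intervals of length $\lambda^{-1/2}$. Since $\cD$ is dense, \eqref{modelest} follows.

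\emph{Step 3.} To prove positivity, we may assume that $f\ge0$ is bounded with compact support. Fix $\kappa\in(0,1)$ with $\kappa>-\alpha$, and take $r$ so large that $1/r<1+\alpha$ and $1-3/r>\kappa$. Then $w=P_\lambda^{-1}f\in Y_{r,1/r}\subset W^{1,2}_r(\Omega_T)$. By the Sobolev embedding, $w$ is continuous on $\overline{\Omega_T}$, tends to zero at infinity, and satisfies $|w_y|\le Cy^{1-3/r}$. Here we used that $w_y/y\in L_r$ forces $w_y(t,0)=0$.

Let $\phi(y)=C_1+\int_y^\infty\tau^\kappa\eta(\tau)\,d\tau$. Since $\kappa+b>0$, we have $P_\lambda\phi\ge0$ for large $C_1$. For $\ve>0$, the supersolution $w+\ve\phi$ is positive near infinity and strictly decreasing in $y$ for small $y$. A negative minimum would thus be attained at some $y>0$. This contradicts the maximum principle for $W^{1,2}_r$ functions \cite[Chapter VII]{L1} on a suitable rectangle away from $y=0$. Letting $\ve\to0$ gives $w\ge0$.
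\end{proof}

\subsection{Local estimates}
Let $\bar\cP$ be a simple operator satisfying \eqref{normal}. In this subsection we suppose that \emph{the conclusions of Theorem \ref{model} hold for $\bar\cP$}, for every $T$. So far this is known for $P_\lambda$, and the results below will first be used in that case. By \eqref{equiv}, $\|U[u]\|_{L_r(\mu)}\le N\|h\bar\cP u\|_{L_r(\mu)}$ for all $r\in(1,\infty)$. This hypothesis is invariant under parabolic scaling.

For concentric cylinders $Q_{\rho}^+\subset Q^+_{\rho'}$ we use a cut-off function $\zeta$ that equals $1$ on $Q_\rho^+$, vanishes below the top of $Q^+_{\rho'}$ outside that cylinder, and satisfies $|D_d\zeta|\le Nx_d\rho^{-2}$. With $N$ depending on $\rho'/\rho$,
\begin{equation}\label{comm}
h|\bar\cP(\zeta v)|\le h|\bar\cP v|+Nh\big(\rho^{-1}|Dv|+\rho^{-2}|v|\big)+N\rho^{-1}|v|\,1_{\{\sigma=0\}}.
\end{equation}

\begin{lemma}\label{RH}
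Let $1<s<r<\infty$. If $\bar\cP w=0$ in $Q^+_{2\rho}(z_0)$ and $U[w]\in L_s(Q^+_{2\rho}(z_0),\mu)$, then
\[
(U[w])_{Q_\rho^+(z_0),r}\le N(U[w])_{Q_{2\rho}^+(z_0),s}.
\]
\end{lemma}

\begin{proof}
By scaling, $\rho=1$. Let $B=Q_2^+(z_0)$ and $\Gamma=(U[w])_{B,s}$. We claim that there is an affine function $\ell(x)$ with
\begin{equation}\label{affine}
\sup_BU[\ell]+(E[w-\ell])_{B,s}\le N\Gamma .
\end{equation}
If $\lambda\ge1$, then $E[w]\le U[w]$ and we take $\ell=0$. Let $\lambda<1$. In the notation of Lemma \ref{poincare},
\[
|D_d\ell_w|\le Ny_2^\sigma\Gamma,\qquad|D\ell_w|\le N(Dw)_{B_0,1},\qquad\sup_B|\ell_w|\le N(|w|+|Dw|)_{B_0,1}.
\]
If $y_2>8$, then $x_d\approx y_2$ on $B$, and we take $\ell=\ell_w$. If $y_2\le8$, we take $\ell=\ell_w-x_dD_d\ell_w$. In both cases \eqref{affine} follows from these bounds and Lemma \ref{poincare}.

Let $v=w-\ell$, so that $h|\bar\cP v|\le N\Gamma$ in $B$. Choose $s=s_0<\dots<s_J=r$ with $1/s_j-1/s_{j+1}<1/n$, and put $B^j=Q^+_{2-j/J}(z_0)$. We show by induction that
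\[
(U[v]+E[v])_{B^j,s_j}\le N\Gamma .
\]
For $j=0$ this follows from \eqref{affine}. If it holds for $j$, then $(E[v])_{B^j,s_{j+1}}\le N\Gamma$ by Lemma \ref{poincare}. Let $\zeta$ be a cut-off function for $B^{j+1}\subset B^j$, and let $t_0$ be the time coordinate of $z_0$. On $\Omega_{t_0}$ we have $U[\zeta v]\in L_{s_j}(\mu)$ and, by \eqref{comm}, $h|\bar\cP(\zeta v)|\le N(\Gamma+E[v])1_{B^j}$. Since solutions in different spaces coincide, the estimate with exponent $s_{j+1}$ applies to $\zeta v$. This completes the induction. The case $j=J$ and \eqref{affine} prove the lemma.
\end{proof}

\begin{corollary}\label{split}
Let $1<s<r<\infty$, let $Q$ be a dyadic cube, and let $U[u]\in L_s(Q^*,\mu)$. Then $U[u]\le V+W$ on $Q$, where
\[
(V)_{Q,s}\le N(h\bar\cP u)_{Q^*,s},\qquad(W)_{Q,r}\le N(U[u])_{Q^*,s}.
\]
Consequently, for $g$ as in Lemma \ref{good} with $U=U[u]$,
\begin{equation}\label{bilinear}
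\int U[u]\,g\,d\mu\le N\int M_s(h\bar\cP u)\,M_sg\,d\mu .
\end{equation}
\end{corollary}

\begin{proof}
Solve $\bar\cP v=1_{Q^*}\bar\cP u$ with $U[v]\in L_s(\mu)$, and put $V=U[v]$ and $W=U[u-v]$. The two bounds follow from the global estimate, Lemma \ref{RH}, and $h|\bar\cP u|\le NU[u]$. Lemma \ref{good} then gives \eqref{bilinear}.
\end{proof}

\subsection{Proof of Theorem \ref{model}}
We divide the equation by $a_{dd}$ and keep the same notation for the coefficients. In Steps 1 and 2, all functions depend on $(t,y)$ and may be complex-valued. Let $P_\lambda$ be the operator of Proposition \ref{oneD} with $b=b_d$. For a finite family $(g_k)$, write $\|(g_k)\|_*=\|(\sum_k|g_k|^2)^{1/2}\|_{p,\theta}$.

\emph{Step 1.} For any $\lambda_k>0$ and $w_k\in Y_{p,\theta}$,
\begin{equation}\label{vector}
\big\|\big(|\partial_tw_k|+|\partial_y^2w_k|+|\partial_yw_k|/y+\sqrt{\lambda_k}|\partial_yw_k|+\lambda_k|w_k|\big)\big\|_*\le N\|(P_{\lambda_k}w_k)\|_* .
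\end{equation}
To see this, take $d=1$ and $\sigma=1$. Then $X_{p,\theta}=L_p(y^{\theta p-1-\alpha}d\mu)$, and this weight belongs to $A_p(\mu)$. By Proposition \ref{oneD}, inequality \eqref{bilinear} holds for each $P_{\lambda_k}$, with the same constant. We apply it to the real and imaginary parts of $w_k$ with test functions $g_k$, and sum in $k$. For $s$ close to $1$, the weighted Fefferman--Stein inequality \cite{AJ} shows that $M_s$ is bounded on the $\ell_2$-valued versions of $X_{p,\theta}$ and its associate space. Now \eqref{vector} follows by duality.

\emph{Step 2.} For $\xi\in\bR^{d-1}$, let $\Lambda=(\lambda+|\xi|^2)^{1/2}$ and $e_j=(a_{dj}+a_{jd})/2$, $j<d$. The Fourier transform in $x'$ turns $\cP$ into
\[
P(\xi)w=a_0w_t-w_{yy}-\frac{b_d}yw_y-2i(e\cdot\xi)w_y-i\frac{b'\cdot\xi}{y}w+\Big(\sum_{j,l<d}a_{jl}\xi_j\xi_l+\lambda c_0\Big)w .
\]
Put
\[
J_\xi w=|w_t|+|w_{yy}|+|w_y|/y+\Lambda|w_y|+\Lambda^2|w|+\Lambda|b'||w|/y .
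\]
By Hardy's inequality, $J_\xi w\in X_{p,\theta}$ for $w\in Y_{p,\theta}$. This is where we use that $\theta>1$ if $b'\not\equiv0$. We claim that
\begin{equation}\label{Rbound}
\|(J_{\xi_k}w_k)\|_*\le N\|(P(\xi_k)w_k)\|_* .
\end{equation}
By density we may take $w_k\in\cD$.

Let $w\in\cD$, $g=P(\xi)w$, and $\varrho=(|w|^2+\ve^2)^{1/2}$. Put $\tau=\operatorname{Im}(\bar ww_y)/|w|^2$ where $w\ne0$, and $\tau=0$ elsewhere. Then
\[
\varrho_{yy}=\frac{\operatorname{Re}(\bar ww_{yy})+|w_y|^2-\varrho_y^2}{\varrho},\qquad|w_y|^2-\varrho_y^2\ge\tau^2|w|^2 .
\]
Multiply the equation by $\bar w/\varrho$ and take real parts. The term containing $b'$ disappears, and we obtain
\[
a_0\varrho_t-\varrho_{yy}-\frac{b_d}y\varrho_y+\frac{|w|^2}{\varrho}\Big(\tau^2+2(e\cdot\xi)\tau+\sum_{j,l<d}a_{jl}\xi_j\xi_l+\lambda c_0\Big)\le|g| .
\]
By ellipticity the bracket is at least $\nu^2\Lambda^2\ge\nu^4\Lambda^2a_0$. Also $|w|^2/\varrho\ge\varrho-\ve$. Thus $\varrho-\ve\in\cD$ satisfies $P_{\nu^4\Lambda^2}(\varrho-\ve)\le|g|$. Using the positivity in Proposition \ref{oneD} and letting $\ve\to0$, we get $|w|\le P_{\nu^4\Lambda^2}^{-1}|g|$. With $g_k=P(\xi_k)w_k$, estimate \eqref{vector} now yields
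\begin{equation}\label{kato}
\|(\Lambda_k^2w_k)\|_*\le N\|(g_k)\|_* .
\end{equation}

Next, for $L\ge1$,
\[
|P_{L^2\Lambda_k^2}w_k|\le|g_k|+NL^2\Lambda_k^2|w_k|+N\Lambda_k|\partial_yw_k|+N\Lambda_k|b'||w_k|/y .
\]
By the $\ell_2$-valued Hardy inequality, $\|(\Lambda_k|b'|w_k/y)\|_*\le N\|(\Lambda_k\partial_yw_k)\|_*$. Apply \eqref{vector} with $\lambda_k=L^2\Lambda_k^2$. Its left-hand side controls $L\|(\Lambda_k\partial_yw_k)\|_*$, so for large $L$ the last two terms above are absorbed. Together with \eqref{kato}, this proves \eqref{Rbound}. If $d=1$, the theorem is proved.

\emph{Step 3.} Let $d\ge2$. By \eqref{Rbound} and the method of continuity, $P(\xi):Y_{p,\theta}\to X_{p,\theta}$ has an inverse $R(\xi)$, which is smooth in $\xi$. Let $\mathsf m(\xi)$ be one of the operators
\[
\partial_t,\quad\partial_y^2,\quad y^{-1}\partial_y,\quad\xi_j\partial_y,\quad\sqrt\lambda\,\partial_y,\quad\xi_j\xi_l,\quad\sqrt\lambda\,\xi_j,\quad\lambda .
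\]
For every multi-index $\gamma$,
\[
\Lambda^{|\gamma|}\big(|\partial_\xi^\gamma\mathsf m(\xi)w|+|\partial_\xi^\gamma P(\xi)w|\big)\le NJ_\xi w .
\]
Since $\partial_{\xi_j}R=-R(\partial_{\xi_j}P)R$, the operator $\Lambda^{|\gamma|}\partial^\gamma_\xi(\mathsf mR)$ is a finite sum of products of operators of the forms $\Lambda^{|\gamma'|}(\partial_\xi^{\gamma'}\mathsf m)R$ and $\Lambda^{|\gamma'|}(\partial_\xi^{\gamma'}P)R$. By \eqref{Rbound}, any operators $S_k$ taken from the family
\[
\{\xi^\gamma\partial_\xi^\gamma(\mathsf mR)(\xi):\ \xi\in\bR^{d-1},\ \gamma\in\{0,1\}^{d-1}\}
\]
satisfy $\|(S_kg_k)\|_*\le N\|(g_k)\|_*$. This is the hypothesis of the operator-valued Mikhlin theorem \cite[Corollary 8.3.22]{HNVW}, which asserts that $\mathsf mR$ is then a Fourier multiplier on $L_p(\bR^{d-1};X_{p,\theta})$, with norm at most $N$.

If $u$ is a smooth compactly supported function of $x'$ with values in the one-dimensional space $Y_{p,\theta}$, then $\hat u=R(\xi)\widehat{\cP u}$, and \eqref{modelest} follows. Such functions are dense, by mollification and cut-off in $x'$. The theorem is proved.\qed

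\section{Equations with partially BMO coefficients}\label{variable}

\subsection{The case $\beta=0$}
By Theorem \ref{model}, Corollary \ref{split} now applies to every simple operator satisfying \eqref{normal}, with uniform constants. Note that $\theta_r>1$ when $\sigma=0$.

\begin{proposition}\label{pert}
Let $X$ be admissible, and assume \eqref{ell} and \eqref{normal}. Let $\mathbf b$ be a measurable vector field with $|\mathbf b|\le K_1x_d^{\sigma-1}$, where $\mathbf b=0$ if $\sigma=0$. There are $\delta,N>0$ depending only on $d,\nu,\alpha,\sigma$ and the constants of $X$, and $\lambda_0$ depending also on $\rho_0$ and $K_1$, such that the following holds under Assumption \ref{bmo} $(\delta,\rho_0)$. For $\lambda\ge\lambda_0$ and $hf\in X$, the equation $\cP u+\mathbf b\cdot Du=f$ has a unique solution with $U[u]\in X$, and $\|U[u]\|_X\le N\|hf\|_X$.
\end{proposition}

\begin{proof}
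Let $s$ be as in the definition of admissibility, let $r$ be given by Lemma \ref{good}, and suppose that $U=U[u]\in X$. Assume $\sqrt\lambda\rho_0\ge1$.

Let $Q$ be a dyadic cube of side at most $\rho_0/2$. Let $\bar\cP$ be the simple operator given by Assumption \ref{bmo} on $Q^*$, with $\bar b'=0$ if $\sigma>0$. Then $h|(\cP-\bar\cP)u|\le N|\ba-\bar\ba|U$. The coefficients are bounded, and the density of $\mu$ satisfies a reverse H\"older inequality on cylinders. So H\"older's inequality gives, for some $\kappa=\kappa(\alpha,\sigma,s)>0$,
\begin{equation}\label{freeze}
(h\bar\cP u)_{Q^*,s}\le(h\cP u)_{Q^*,s}+N\delta^\kappa(U)_{Q^*,s^2}.
\end{equation}
Put
\[
\ve=\delta^\kappa+(\sqrt\lambda\rho_0)^{-1},\qquad F=M_s(h\cP u)+\ve M_{s^2}U .
\]
By Corollary \ref{split} and \eqref{freeze}, the hypothesis of Lemma \ref{good} holds on $Q$.

If the side of $Q$ lies in $(\rho_0/4,\rho_0/2]$, we also apply Theorem \ref{model} to $\zeta u$, where $\zeta$ is a cut-off function for $Q^*$ equal to $1$ on $Q$. The last two terms in \eqref{comm} are at most $N(\sqrt\lambda\rho_0)^{-1}U$. Hence
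\begin{equation}\label{large}
(U)_{Q,s}\le N(h\cP u)_{Q^*,s}+N\ve(U)_{Q^*,s^2}.
\end{equation}
Any larger dyadic cube is a union of cubes of this size, whose enlargements have bounded overlap. Averaging the $s$-th power of \eqref{large} over them and using H\"older's inequality, we see that \eqref{large} holds for the larger cubes too. On those cubes we take $V=U$ and $W=0$.

Lemma \ref{good} therefore applies. Taking the supremum over bounded compactly supported $g\ge0$ with $\|g\|_{X'}\le1$, we get
\[
\|U\|_X\le N\|h\cP u\|_X+N\ve\|U\|_X .
\]
Moreover, $h|\mathbf b\cdot Du|\le K_1\lambda^{-\sigma/2}U$. The a priori estimate follows by choosing $\delta$ small and $\lambda$ large.

For existence, consider first $\cP_0$, and let $f$ be bounded with compact support. Theorem \ref{model} gives a solution with $U[u]\in L_2(\mu)$. As $s<2$, both $M_sU[u]$ and $M_sg$ belong to $L_2(\mu)$. Thus \eqref{bilinear} applies and shows that $\|U[u]\|_X\le N\|hf\|_X$. By density, the equation $\cP_0u=f$ is solvable whenever $hf\in X$. All operators on the segment from $\cP_0$ to $\cP+\mathbf b\cdot D$ satisfy the hypotheses of the proposition, so the method of continuity completes the proof.
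\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{elliptic}}\label{flatten}

\begin{proof}[Proof of Theorem \ref{main}]
If $\sigma=0$ or $d=1$, the theorem is a case of Proposition \ref{pert}. Let $\sigma>0$ and $d\ge2$. We straighten the drift by means of a regularized extension of $\beta$, a device familiar from oblique derivative problems \cite{L2}.

Take a nonnegative $\phi\in C_0^\infty((0,1)\times\bR^{d-1})$ with unit integral, and put
\[
\tilde\beta(t,x)=\int\beta(t-x_d^2\tau,x'-x_dy')\,\phi(\tau,y')\,d\tau\,dy' .
\]
By \eqref{drift}, $|\tilde\beta-\beta|\le Nx_d^\sigma$, and $|\partial_t^kD^l\tilde\beta|\le Nx_d^{\sigma-2k-l}$ when $k+l\ge1$. Define
\[
g=x_d\,\eta(x_d/R)\,\tilde\beta,\qquad\Psi(t,x)=(t,x'-g(t,x),x_d),
\]
where $R=R(d,\sigma,K)\le1$ is so small that $|D_{x'}g|\le1/2$. In $\Omega_T$ we have
\begin{equation}\label{g}
\begin{gathered}
|g|\le Nx_d,\qquad|Dg|\le N,\qquad|D_{x'}g|+|D_dg-\beta|\le Nx_d^\sigma,\\
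|g_t|+|D^2g|+x_d|Dg_t|\le Nx_d^{\sigma-1}.
\end{gathered}
\end{equation}
Also $g=0$ for $x_d\ge2R$, and
\[
|g(t,x)-g(\tau,x)|\le N\min\{x_d,x_d^{\sigma-1}|t-\tau|\}1_{\{x_d\le2R\}}\le N|t-\tau|^{1/2}.
\]
Thus $\Psi$ is a smooth bijection of $\Omega_T$ that preserves $t$ and $x_d$ and is bi-Lipschitz in the parabolic metric. By \eqref{g}, its spatial Jacobian matrix $\mathsf J$ is H\"older continuous of order $\sigma$ in that metric. The last row of $\mathsf J$ is $(0,\dots,0,1)$.

Write $u=\tilde u\circ\Psi$. By \eqref{g} and \eqref{drift}, with the derivatives of $\tilde u$ evaluated at $\Psi(t,x)$,
\[
\begin{aligned}
D_du+\beta\cdot D_{x'}u&=D_d\tilde u+O(x_d^\sigma)|D\tilde u|,& u_t&=\tilde u_t+O(x_d^{\sigma-1})|D\tilde u|,\\
b\cdot Du&=b_dD_d\tilde u+O(x_d^\sigma)|D\tilde u|,& D^2u&=\mathsf J^TD^2\tilde u\,\mathsf J+O(x_d^{\sigma-1})|D\tilde u| .
\end{aligned}
\]
For $\lambda\ge1$, it follows that $U_\lambda[u]$ is pointwise comparable to $U_\lambda[\tilde u]\circ\Psi$, where the latter is formed with $\beta=0$. Equation \eqref{eqn} becomes
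\[
\tilde a_0\tilde u_t-\tilde a_{ij}D_{ij}\tilde u-\frac{\tilde b_d}{x_d}D_d\tilde u+\lambda\tilde c_0\tilde u+\mathbf b\cdot D\tilde u=f\circ\Psi^{-1},\qquad|\mathbf b|\le Nx_d^{\sigma-1}.
\]
Here $\tilde a\circ\Psi=\mathsf Ja\mathsf J^T$, and $\tilde a_0,\tilde b_d,\tilde c_0$ are the old coefficients composed with $\Psi^{-1}$. Since $\tilde a_{dd}\circ\Psi=a_{dd}$, condition \eqref{ell} holds with the same $\alpha$ and a new $\nu$.

The preimage of $Q_\rho^+(\Psi(z))$ lies in $Q^+_{N\rho}(z)$. Let $\bar\ba$ be the simple coefficients for the latter cylinder, and replace the matrix $\bar a$ by $\mathsf J(z)\bar a\mathsf J(z)^T$. The entry $\bar a_{dd}$ does not change, so the coefficients remain simple. They approximate the new coefficients on $Q_\rho^+(\Psi(z))$ with mean error at most $N(\delta+\rho^\sigma)$. Hence Assumption \ref{bmo} holds with $2N\delta$ and a smaller $\rho_0$.

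Finally, let $X$ have the norm $\|v\|_X=\|v\circ\Psi\|_{L_{q,p}(\omega\,d\mu)}$. The map $\Psi$ changes $\mu$ by a factor bounded above and below, and $(M_sv)\circ\Psi\approx M_s(v\circ\Psi)$ for every $s\ge1$. So $X$ is admissible, with controlled constants, and Proposition \ref{pert} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
Write $\cP=\partial_t+\mathcal E$, and take $\phi\in C_0^\infty(\bR)$ with $\int\phi^2=1$. As in \cite{Kr2,DP1}, we apply \eqref{est} to $\phi(t/k)u(x)$, divide by $k^{1/p}$, and let $k\to\infty$. This proves the a priori estimate, so $\mathcal E$ is injective and has closed range.

Given $f$, let $v_k$ solve $\cP v_k=\phi(t/k)f$, and put $u_k=k^{-1}\int v_k\,\phi(t/k)\,dt$. Then $U_\lambda[u_k]\in L_p(\omega_1d\mu)$ and
\[
\mathcal Eu_k=f+k^{-2}\int v_k\,\phi'(t/k)\,dt .
\]
By \eqref{est} and H\"older's inequality, $\|h(\mathcal Eu_k-f)\|_{L_p(\omega_1d\mu)}=O(1/k)$. Thus the range of $\mathcal E$ is dense, and the theorem is proved.
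\end{proof}

\section{Sharpness of the assumptions}\label{examples}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $y=x_d$. Let $\phi(t,x')$ be smooth and compactly supported, equal to $1$ near the origin.

(i) For a small constant $\ve=\ve(\alpha,\sigma)>0$, let
\[
k_n(y)=\ve y^\sigma\sin(\log y)\,\eta(y)\big(1-\eta(ny)\big),\qquad g_n(y)=\int_0^yk_n .
\]
Put $a_{1d}=a_{d1}=-k_n-yk_n'/\alpha$, and let $a_{ij}=\delta_{ij}$ otherwise. Since $|y^jk_n^{(j)}|\le N\ve y^\sigma$ for $j\le2$, the matrices have the stated properties. Take
\[
u_n=\eta(y/2)\big(\phi+g_nD_1\phi\big).
\]
For $y<2$ the choice of $a_{d1}$ gives
\[
D_d^2u_n+\frac\alpha y\big(D_du_n+a_{d1}D_1u_n\big)=\frac\alpha y\,a_{d1}\,g_nD_1^2\phi ,
\]
which is bounded because $|g_n|\le Ny$. All other terms of $\cP_nu_n$ are also bounded uniformly in $n$, and the supports lie in a fixed bounded set. Hence $\|\cP_nu_n\|_{p,\theta}$ is bounded. On the other hand, since $\theta\le1-\sigma$,
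\[
\|D_d^2u_n\|_{p,\theta}^p\ge c\int_{2/n}^1|\sigma\sin\log y+\cos\log y|^p\,y^{(\theta+\sigma-1)p-1}\,dy\to\infty .
\]

(ii) Let $k(y)=y^{(1-\alpha)/2}K_{(1-\alpha)/2}(\sqrt\lambda y)$, where $K_\kappa$ is the modified Bessel function. Then $k''+\alpha k'/y=\lambda k$, the function $k$ decays exponentially, and $-k'\approx y^{-\alpha}$ for $y\le1$. Put
\[
k_\ve(y)=-\int_y^\infty\big(1-\eta(\tau/\ve)\big)k'(\tau)\,d\tau .
\]
Then $\cP_0k_\ve$ vanishes for $y>2\ve$ and is $O(\ve^{-1-\alpha})$. In $L_p(\bR_+,y^{\theta p-1}dy)$ its norm is therefore $O(\ve^{\theta-1-\alpha})$. The $p$-th power of the norm of $k_\ve'/y$ is at least $c\int_{2\ve}^1y^{(\theta-1-\alpha)p-1}dy$. For $\theta\ge1+\alpha$ the ratio of the second norm to the first tends to infinity as $\ve\to0$. It remains to take $u=\phi(t/R^2,x'/R)k_\ve(y)$ with $R=R(\ve)$ large.

(iii) Choose $\kappa\in(0,1)$ with $\theta+2/p\le2-2\kappa$. For $t<0$ and a constant $L\ge1$, put
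\[
\varrho=y^2-Lt,\qquad w=\varrho^\kappa+2Lt\varrho^{\kappa-1},\qquad\vartheta=-Lt/\varrho\in(0,1].
\]
Direct computation gives
\[
\frac{w_y}y=2\big(\kappa+2(1-\kappa)\vartheta\big)\varrho^{\kappa-1},\qquad w_t=L\big(2-\kappa-2(1-\kappa)\vartheta\big)\varrho^{\kappa-1}.
\]
Thus
\[
2\kappa\le\varrho^{1-\kappa}w_y/y\le4,\qquad L\kappa\le\varrho^{1-\kappa}w_t\le2L,\qquad|w_{yy}|\le C\varrho^{\kappa-1},
\]
with an absolute constant $C$. So $\mathsf b=y(w_t-w_{yy})/w_y$ is smooth and bounded for $t<0$, and $\mathsf b\ge|\alpha|$ when $L$ is large. By construction, $w_t-w_{yy}-\mathsf bw_y/y=0$.

Let $b_d(t,y)=\mathsf b(t-1/n,y)$ and $u_n=\phi(t,x')\eta(y)w(t-1/n,y)$. The function $w$ is locally bounded, and its derivatives are locally bounded away from $(t,y)=(0,0)$. Hence the functions $\cP_nu_n$ are uniformly bounded and supported in a fixed bounded set. But $\varrho^{(\kappa-1)p}y^{\theta p-1}$ is not integrable near the origin, because $(2\kappa-2+\theta)p+2\le0$. By Fatou's lemma, $\|\partial_tu_n\|_{p,\theta}\to\infty$. The theorem is proved.
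\end{proof}

\end{document}
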